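# Semi-exact functors on arbitrary finite symmetric tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman conjectured that the non-exact semi-exact functors from a finite symmetric tensor category to $\mathrm{Ver}_{p^\infty}$ are classified by the closed points of the Balmer spectrum of its stable category. He also conjectured that surjective semi-exact functors preserve finiteness. He proved both statements in characteristic zero and for Tannakian categories. We prove both in general, with no hypothesis on cohomology.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Tensor categories are symmetric and their objects have finite length. LSM means linear symmetric monoidal. An additive functor is *semi-exact* if it preserves a short exact sequence as soon as it preserves the monomorphism or the epimorphism in it. We write $\underline{\mathcal C}$ for the stable category of a finite tensor category $\mathcal C$. A *prime* is a prime thick tensor ideal.

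### Previous results

Sherman [Sh, Conjectures 1.2, 1.3] conjectured Theorem A below. He proved it for representation categories of finite group schemes, and proved its analogue in characteristic zero [Sh, Theorem 1.4]. To my knowledge these are the only known cases.

His proof uses detection on quasi-elementary subgroups and the homeomorphism $\operatorname{Spc}\underline{\mathcal C}\cong\operatorname{Proj}\operatorname{Ext}^\bullet(\mathbf 1,\mathbf 1)$. Neither is available in general. It was not known that the map in A(1) takes values in the closed points.

### New results

**Theorem A.** *Let $\mathcal C$ be any finite tensor category over $k$.*

1. *The map $\varphi\mapsto\{X:\varphi(X)=0\}$ is a bijection from the monoidal isomorphism classes of non-exact semi-exact LSM functors $\mathcal C\to\mathrm{Ver}_{p^\infty}$ to the closed points of $\operatorname{Spc}\underline{\mathcal C}$.*
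2. *If $\mathcal C\to\mathcal D$ is a surjective semi-exact LSM functor to a tensor category over $k$, then $\mathcal D$ is finite.*

Together with Sherman's result in characteristic zero, this settles both conjectures.

Following [Sh], a prime $P$ is *realised* if $\underline{\mathcal C}$ has a nonzero additive tensor ideal with finitely many indecomposables, each with support $\{P\}$.

**Theorem B.** *Let $\mathcal C$ be finite and let $P\in\operatorname{Spc}\underline{\mathcal C}$.*

1. *There is exactly one homological residue field over $P$, and its objects have finite length.*
2. *$P$ is closed if and only if it is realised.*
3. *For some field extension $\mathbb L/k$, $P$ is the kernel on objects of a semi-exact LSM functor $\mathcal C\to(\mathrm{Ver}_{p^\infty})_{\mathbb L}$.*

Part (3) is the surjectivity in [Sh, Conjecture 1.5]. We do not prove the injectivity in that conjecture.

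The proof also yields the following statement. It would follow from the Benson–Etingof–Ostrik conjecture, which is open for general categories of moderate growth.

**Theorem C.** *Let $X$ be an object of a tensor category of moderate growth over an algebraically closed field of characteristic $p$. There is $U\in\mathrm{Ver}_{p^\infty}$ with $\dim U=\dim X$ such that, for every $n$, the same simple $S_n$-modules occur in $X^{\otimes n}$ and in $U^{\otimes n}$.*

The main idea is to count the rows of the partitions occurring in tensor powers modulo $P$. This gives an integer-valued length on the residue field of $P$. From that length we extract a finite-dimensional object supported at $P$.

Inductive systems of $S_n$-modules were applied to tensor categories by Coulembier [Co]. Uniqueness of residue fields under growth conditions in characteristic zero is due to Hyslop [Hy].

### Results we quote

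**(F1)** A finite tensor category has an exact LSM functor to $\mathrm{Ver}_{p^\infty}$, unique up to isomorphism [CF2, Theorems B and 4.7]. Existence is also announced in [OA].

**(F2)** A non-exact semi-exact LSM functor on a finite $\mathcal C$ factors through $\underline{\mathcal C}$. The objects it kills form a prime $P$, and it inverts morphisms with cone in $P$ [Sh, Lemmas 2.3, 2.6, 2.8].

Let $P^{\max}$ be the largest tensor ideal of morphisms whose objects are those of $P$. If $P$ is realised, then $\underline{\mathcal C}/P^{\max}$ has a finite abelian envelope $\mathcal D_P$, and the resulting functor $\varphi_P:\mathcal C\to\mathcal D_P$ is semi-exact. This is [Sh, Theorem 2.15], which builds on [CEO2].

**(F3)** Let $E_m\cong C_p^m$ be a regular subgroup of $S_{p^m}$. Let $z\in\mathbb P^{m-1}$ lie on no $\mathbb F_p$-rational hyperplane. There is an LSM functor $\Theta:\operatorname{Rep}E_m\to\mathrm{Ver}_{p^m}$ such that $\Theta(M)\ne0$ exactly when $z$ is in the rank variety of $M$. For every tensor category $\mathcal D$, the *higher Frobenius functor*
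$$\Phi:\mathcal D\to\mathcal D\boxtimes \mathrm{Ver}_{p^m},\qquad X\mapsto(\mathcal D\boxtimes\Theta)(X^{\otimes p^m}),$$
is additive and symmetric monoidal ([CF1], [CF2, §2 and Theorem A], [Sh, §4.1]). For $m=1$ it is the Frobenius functor $\mathrm{Fr}$.

**(F4)** In a category of moderate growth, for each $X$ the antisymmetriser $a_N\in\mathbb F_pS_N$ kills $X^{\otimes N}$ for large $N$. If moreover $\mathrm{Fr}$ is faithful, equivalently exact, the category has an exact LSM functor to $\mathrm{Ver}_p$ [CEO1, Propositions 3.4, 4.7, Theorem 1.1]. Categorical dimensions lie in $\mathbb F_p$ [EHO].

The facts we need about $\mathrm{Ver}_{p^m}$ are from [BEO] and are recalled where they are used.

A *length* on an abelian category means a nonnegative real function on objects that is additive on short exact sequences.

## 2. Systems of simple modules

A *system* $A$ is a sequence of sets $A_n$ of simple $\mathbb F_pS_n$-modules $D^\alpha$, with $A_0\neq\emptyset$, satisfying two conditions.

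* The composition factors of the restrictions of members of $A_{a+b}$ to $S_a\times S_b$ are exactly the $D\boxtimes D'$ with $D\in A_a$ and $D'\in A_b$.
* The number of rows of the partitions $\alpha$ that occur has a finite maximum $h(A)$.

Let $A+B$ consist of the composition factors of the modules $\operatorname{Ind}(D\boxtimes D')$, for $D\in A$ and $D'\in B$. Let $AB$ consist of those of the modules $D\otimes D'$. By the Mackey and projection formulas, systems form a commutative semiring, ordered by inclusion.

The element $N=1+\dots+1$ consists of all $D^\alpha$ with at most $N$ rows, so $A\subset h(A)$. Simple modules are self-dual, so $1\subset A^2$ when $A\ne0$. Hence $A\subset h(A)h(B)B$ whenever $B\neq0$.

Thus inclusion is a Strassen preorder. Strassen's spectral theorem [St] gives a monotone semiring homomorphism $d$ from systems to $\mathbb R_{\ge0}$. We fix one. It satisfies $d(A)\ge1$ for $A\neq0$.

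**Lemma 2.1.** $h(A+B)=h(A)+h(B)$.

*Proof.* The inequality $\le$ is clear. Assume $a=h(A)>0$, and choose $D^\beta\in B$ with $h(B)$ rows.

The antisymmetriser on $a$ letters acts nontrivially on every simple module with at least $a$ rows. By the first axiom, for any $M$ there is $D^\alpha\in A$ on which a product of $M$ disjoint such antisymmetrisers acts nontrivially. That product then acts nontrivially on $\alpha$-tabloids. Since $\alpha$ has at most $a$ rows, this forces $\alpha_a\ge M$.

Take $M>\beta_1$, so that the concatenation $\gamma=\alpha\cup\beta$ is $p$-regular. By the Littlewood–Richardson rule, $D^\gamma$ occurs in $\operatorname{Ind}(S^\alpha\boxtimes S^\beta)$. Every composition factor of $S^\alpha\boxtimes S^\beta$ other than $D^\alpha\boxtimes D^\beta$ contributes only partitions strictly dominating $\gamma$. So $D^\gamma\in A+B$. ∎

Let $\varepsilon$ be the system of sign modules. Then $\varepsilon^2=1$ and $d(\varepsilon)=1$. Put
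$$\mu(A)=\frac{h(A)+h(\varepsilon A)}p .$$
Like $d$, the function $\mu$ is additive, monotone and invariant under multiplication by $\varepsilon$.

Let $e_D\in\mathbb F_pS_n$ be a primitive idempotent belonging to $D$. Consider an $\mathbb F_p$-linear symmetric monoidal category in which the summands $e_DX^{\otimes n}$ exist and tensor products of nonzero objects are nonzero. Put
$$\Sigma(X)=\{D: e_DX^{\otimes n}\ne0\}.$$
This satisfies the first axiom. We call $X$ *bounded* if it satisfies the second. Decomposing idempotents into primitive ones gives
$$\Sigma(X\oplus Y)=\Sigma(X)+\Sigma(Y),\quad \Sigma(X\otimes Y)=\Sigma(X)\Sigma(Y),\quad \Sigma(X^*)=\Sigma(X).$$
An additive symmetric monoidal functor can only shrink $\Sigma$. We write $d(X)$, $h(X)$, $\mu(X)$ for the values on $\Sigma(X)$.

For a short exact sequence $0\to X\to Y\to Z\to0$ of dualisable objects, $e_DY^{\otimes n}$ has a filtration with associated graded $e_D(X\oplus Z)^{\otimes n}$. Hence
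$$\Sigma(Y)=\Sigma(X)+\Sigma(Z).\tag{2.1}$$

In a tensor category, a bounded object $X$ therefore has composition length at most $d(X)$. With (F4), this shows that all objects are bounded if and only if the category has moderate growth. On $\mathrm{Ver}_{p^m}$, $d$ is a positive character of the Grothendieck ring, so $d=\operatorname{FPdim}$.

## 3. From lengths to tensor categories

**Proposition 3.1.** *Let $\mathcal A$ be an essentially small abelian symmetric monoidal category with right exact tensor product. Let $\mathcal A_0$ be a full additive rigid monoidal subcategory such that every object of $\mathcal A$ is a quotient of an object of $\mathcal A_0$. Let $\lambda$ be a length on $\mathcal A$ with $\lambda(\mathbf 1)=1$ and $\lambda(X\otimes M)=\lambda(X)\lambda(M)$ for $X\in\mathcal A_0$.*

*Then there is an additive symmetric monoidal functor $\psi$ from $\mathcal A_0$ to a tensor category over an algebraically closed field which preserves short exact sequences and satisfies $\psi(X)\neq0$ whenever $\lambda(X)\ne0$.*

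*Proof.* Let $\mathrm{Ab}$ be the free abelian category on $\mathcal A_0$ [Ad]. Additive functors from $\mathcal A_0$ to an abelian category, and natural transformations between them, extend uniquely to exact functors on $\mathrm{Ab}$. Every object of $\mathrm{Ab}$ has the form $\ker g/(\ker g\cap\operatorname{im}f)$ for composable morphisms $f,g$ of $\mathcal A_0$. In particular, a length $\ell$ on $\mathrm{Ab}$ is determined by the *ranks* $\ell(\operatorname{im}f)$.

For $X\in\mathcal A_0$, extend $X\otimes-$ to $\mathrm{Ab}$. For $F\in\mathrm{Ab}$, extend $X\mapsto X\otimes F$ to an exact functor $G\mapsto G\odot F$.

Let $\mathcal S$ be the set of lengths $\ell$ on $\mathrm{Ab}$ with $\ell(\mathbf 1)=1$ such that, for all $F$:

* $\ell(X\otimes F)=\lambda(X)\ell(F)$ for $X\in\mathcal A_0$;
* tensoring a short exact sequence of $\mathcal A$ with terms in $\mathcal A_0$ by $F$ gives a complex whose homology has length zero.

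This set is convex and compact for pointwise convergence. It contains the pullback of $\lambda$, because a short exact sequence of flat objects of $\mathcal A$ stays exact after tensoring with any object. For $\ell\in\mathcal S$, the length $\ell^F=\ell(-\odot F)$ lies in $\ell(F)\mathcal S$.

*Choice of $\ell$.* Well-order the morphisms of $\mathcal A_0$ and minimise their ranks successively over $\mathcal S$. The resulting $\ell$ is an extreme point of $\mathcal S$. Any $\ell'\in\mathcal S$ whose ranks are all at most those of $\ell$ equals $\ell$.

We claim that $\ell^F=\ell(F)\ell$ for all $F$. This holds for $F\in\mathcal A_0$. Suppose it holds for $F$, and let $0\to F'\to F\to F''\to0$ be exact. We may assume $\ell(F)>0$. The rank of $f\otimes F$ is at least the sum of the ranks of $f\otimes F'$ and $f\otimes F''$. Minimality gives $\ell^{F'}+\ell^{F''}=\ell(F)\ell$, and extremality gives the claim for $F'$ and $F''$. Every object is a subquotient of one in $\mathcal A_0$, so
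$$\ell(G\odot F)=\ell(G)\ell(F).\tag{3.1}$$

*The category.* Let $\mathcal D=\mathrm{Ab}/\ker\ell$. Consider those $G$ for which $G\odot-:\mathrm{Ab}\to\mathcal D$ is exact. They include $\mathcal A_0$. They are closed under kernels and cokernels, since a left or right exact functor satisfying (3.1) is exact. Hence $\odot$ descends to a biexact product on $\mathcal D$.

The universal property, applied in each variable, extends the symmetric monoidal constraints of $\mathcal A_0$ and their identities. For a biexact product, kernels and cokernels of maps between dualisable objects are dualisable, with $(\operatorname{coker}f)^*=\ker f^*$. So $\mathcal D$ is rigid.

If $U\subset\mathbf 1$, then $U\otimes(\mathbf 1/U)=0$. By (3.1), $\mathbf 1$ is simple, so $K=\operatorname{End}(\mathbf 1)$ is a field. Every $F\neq0$ has $\ell(F)\ell(F^*)\geq1$. By Cauchy–Schwarz, a filtration of $F$ has at most $\sqrt{\ell(F)\ell(F^*)}$ nonzero steps. Thus $\mathcal D$ is a tensor category over $K$, and $\mathcal A_0\to\mathcal D$ has the required properties.

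*Enlarging the field.* Take the union, over finite extensions $K'/K$ inside $\overline K$, of the categories of $K'$-modules in $\mathcal D$. Give it the length $\ell/[K':K]$, and apply the construction to the objects extended from $\mathcal D$. We get an exact monoidal functor $\mathcal D\to\mathcal D_1$ that preserves $\ell$, with $\overline K\subset\operatorname{End}_{\mathcal D_1}(\mathbf 1)$. Iterate and take the colimit. Its field is algebraically closed, and the same estimate shows that its objects have finite length. ∎

## 4. Proof of Theorem C

Let $\mathcal D$ have moderate growth, over an algebraically closed field. Suppose a finite group acts on $Z\in\mathcal D$, and let $Y$ be simple with injective hull $I(Y)$ in $\operatorname{Ind}\mathcal D$. The *multiplicity module* $Z_Y=\operatorname{Hom}(Z,I(Y))^*$ has dimension $[Z:Y]$. By the construction in (F3), the multiplicity object of $Y$ in $\Phi(X)$ is $\Theta((X^{\otimes p^m})_Y)$.

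**Lemma 4.1.** *For every $Z\ne0$, some higher Frobenius functor has $\Phi(Z)\ne0$.*

*Proof.* Choose $N$ such that $a_N$ kills $Z^{\otimes N}$, and let $n>pN^2$. Let $M$ be a nonzero projective $S_n$-module. Then $M\otimes\mathrm{sgn}$ has an ordinary constituent $\chi^\alpha$ with $\alpha$ $p$-regular, and hence with $\alpha_1\ge N$. So $M|_{S_N}$ contains the projective cover of the sign module, and $a_NM\neq0$.

It follows that some $(Z^{\otimes n})_Y$ is not projective. By Chouinard's theorem it is not free over some maximal elementary abelian subgroup of $S_n$. Such a subgroup is a product of groups $E_m$ acting on disjoint sets.

Call an action of a $p$-group $E$ on an object $T$ *free* if all multiplicity modules are free. Equivalently, the image of the norm has $d$-value $d(T)/|E|$. This condition is preserved by external tensor products. So $E_m$ acts non-freely on $Z^{\otimes p^m}$ for some $m\ge1$.

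For the least such $m$, every proper subgroup of $E_m$ acts freely, since it lies in a product of smaller groups $E_j$. Hence some multiplicity module has a nonempty projective rank variety missing all rational hyperplanes. Apply (F3). ∎

**Lemma 4.2.** *If $d(\mathrm{Fr}X)=d(X)$, then the tensor subcategory generated by $X$ has an exact LSM functor to $\mathrm{Ver}_p$.*

*Proof.* Let $\sigma$ be the $p$-cycle, and put $[j]=\sin(j\pi/p)/\sin(\pi/p)$. A Jordan block of size $j$ contributes $[j]$ to $d(\mathrm{Fr}Y)$. Therefore
$$d(\mathrm{Fr}Y)=d(Y)^p-\sum_{j=1}^{p-1}(2-[2])\,[j]\;d\big((\sigma-1)^jY^{\otimes p}\big),$$
and the coefficients in the sum are positive.

A subobject $Y'\subset Y$ induces a filtration of $Y^{\otimes p}$. Ranks can only fall on passing to the associated graded, so
$$d(\mathrm{Fr}Y)\le d(\mathrm{Fr}Y')+d(\mathrm{Fr}(Y/Y'))\le d(Y).$$
Thus the objects with $d(\mathrm{Fr}Y)=d(Y)$ form a tensor subcategory.

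For such $Y$, equality forces every $(\sigma-1)^j$ to be strictly compatible with the filtration. The components of $\mathrm{Fr}$ are
$$\frac{\ker(\sigma-1)\cap\operatorname{im}(\sigma-1)^{j-1}}{\ker(\sigma-1)\cap\operatorname{im}(\sigma-1)^{j}},$$
so strictness makes $\mathrm{Fr}Y'\to\mathrm{Fr}Y$ injective. Taking $Y'=\mathbf 1$ shows that $\mathrm{Fr}$ is faithful on this subcategory. Apply (F4). ∎

*Proof of Theorem C.* We induct on $\lfloor4d(X)\rfloor$, over all categories and fields at once. By (2.1) we may assume that $X$ is simple.

For each finite $F\subset\Sigma(X)$, apply Lemma 4.1 to the tensor product of the objects $e_DX^{\otimes n}$ with $D\in F$. We obtain $\Phi_F$ with
$$F\subset\Sigma(\Phi_FX)\subset\Sigma(X).$$
The object $\Phi_FX$ has at most $d(X)$ composition factors $Y_{F,i}\boxtimes L_{F,i}$. Choose an ultrafilter on the set of all $F$ that contains each set $\{F:F\supset F_0\}$. Taking limits degree by degree gives
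$$\Sigma(X)=\sum_{i=1}^rA_iB_i,\qquad A_i=\lim\Sigma(Y_{F,i}),\quad B_i=\lim\Sigma(L_{F,i}).\tag{4.1}$$

By [BEO], the simple objects of $\mathrm{Ver}_{p^\infty}$ are the finite products
$$\bigotimes_{j\ge1}L(b_j)_j,\qquad 0\le b_1\le p-2,\quad 0\le b_j\le p-1.\tag{4.2}$$
Here $L(b)_j$ is the image in $\mathrm{Ver}_{p^j}$ of the simple tilting $SL_2$-module $L(b)$.

Non-invertible factors have $d\ge\sqrt2$, so the $L_{F,i}$ have boundedly many nontrivial factors. Along the ultrafilter, each factor is either constant, or has $b$ constant and $j\to\infty$. In the second case its system tends to $\Sigma(\mathbf 1^{\oplus(b+1)})$, because any given nonzero tilting module survives in $\mathrm{Ver}_{p^j}$ for large $j$. Hence $B_i=\Sigma(U_i)$ for some $U_i\in\mathrm{Ver}_{p^\infty}$ with $\dim U_i=\lim\dim L_{F,i}$.

Families of objects with bounded $d$ form a tensor category inside the ultrapower of $\mathcal D$, over the ultrapower of the field. It has moderate growth. Its object $Y_i=(Y_{F,i})_F$ has $\Sigma(Y_i)=A_i$. Also $\dim X=\sum_i\dim Y_i\dim U_i$.

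If $r\ge2$, or if $L_{F,1}$ is non-invertible for almost all $F$, then (4.1) gives $d(Y_i)\le d(X)-1/4$ for all $i$. Induction finishes these cases.

In the remaining case, $\Phi_FX=Y_F\boxtimes L$ with $Y_F$ simple and $L$ invertible, and $d(A_1)=d(X)$. Since $\Theta$ preserves categorical dimension,
$$[X^{\otimes p^m}:Y_F]\equiv\pm1\pmod p,$$
where $m$ is the exponent belonging to $\Phi_F$.

In the Grothendieck ring modulo $p$, the $p$-th power map is additive. It sends a simple $Y$ to $\sum\dim(L')\,Y'$, summed over the composition factors $Y'\boxtimes L'$ of $\mathrm{Fr}Y$. So $Y_F$ is reached from $X$ by $m$ steps $Y\rightsquigarrow Y'$ of this kind. At each step,
$$\Sigma(Y')\Sigma(L')\subset\Sigma(\mathrm{Fr}Y)\subset\Sigma(Y).$$
Consequently $\Sigma(Y_F)\Sigma(L'_F)\subset\Sigma(\mathrm{Fr}X)$ for some simple $L'_F\in\mathrm{Ver}_p$.

There are finitely many choices for $L'_F$, so in the limit $A_1\Sigma(L')\subset\Sigma(\mathrm{Fr}X)$ for one of them. Thus $d(\mathrm{Fr}X)\ge d(X)$. Lemma 4.2 applies, and we take $U$ to be the image of $X$ in $\mathrm{Ver}_p$. ∎

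## 5. Residue fields

Let $\mathcal E$ be a tensor category of moderate growth over $k$, and put $\mathcal K=D^b(\mathcal E)$.

We recall the following from [Ba]. The abelian category $\operatorname{mod}\mathcal K$ of finitely presented functors has a right exact tensor product, and contains $\mathcal K$ as dualisable objects. Every object is the image of a morphism of $\mathcal K$. Every subobject of $X\in\mathcal K$ is the image of some $W\to X$ in $\mathcal K$. Duality extends to an exact duality on $\operatorname{mod}\mathcal K$.

A *homological residue field* is a quotient $\mathcal A$ of $\operatorname{mod}\mathcal K$ by a maximal Serre tensor ideal. The objects of $\mathcal K$ that vanish in $\mathcal A$ form a prime, and every prime $P$ arises in this way.

An *ideal* is a subobject of $\mathbf 1\in\mathcal A$. For a proper ideal $I$, the objects killed by a power of $I$ form a nonzero Serre tensor ideal of $\mathcal A$. Hence **every proper ideal is nilpotent**.

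For a morphism $g:X\to Y$ between objects of $\mathcal K$, let $c(g)$ be the image of $X\otimes Y^*\to\mathbf 1$. Then $\operatorname{im}g\subset c(g)Y$, and $g$ is tensor-nilpotent in $\mathcal A$ if and only if $c(g)\ne\mathbf 1$.

From now on $\Sigma(X)$ is computed in $\mathcal A$. It depends only on $P$, and $\Sigma(X[1])=\varepsilon\Sigma(X)$. Represent a triangle $X\to Y\to Z\to X[1]$ by a short exact sequence of complexes and filter as for (2.1). This gives
$$\Sigma(Y)\subset\Sigma(X)+\Sigma(Z).\tag{5.1}$$
In particular, all objects of $\mathcal K$ are bounded.

Let $r$ be a nonnegative function on objects of $\mathcal K$ that is additive on direct sums, shift-invariant and subadditive on triangles. By [CL] and [CGMZ, §2], the formula
$$\operatorname{im}(g:X\to Y)\longmapsto r(X)+r(Y)-r(\operatorname{cone}g)\tag{5.2}$$
defines a length on $\operatorname{mod}\mathcal K$. By (5.1) this applies to $r=d/2$ and to $r=\mu$. By (2.1), both lengths vanish when $g$ is zero in $\mathcal A$, so they descend to $\mathcal A$.

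The first length extends $d$, and we keep that name for it. It satisfies $d(X\otimes M)=d(X)d(M)$ for $X\in\mathcal K$. Its kernel is a proper Serre tensor ideal containing the chosen maximal one, so the two coincide. Therefore:

> There is a unique residue field $\mathcal A_P$ over $P$, and $d(M)>0$ for every nonzero $M\in\mathcal A_P$.

Let $F:\mathcal K\to\mathcal K'$ be a tensor triangulated functor between such categories. We say that $P'$ *lies over* $P$ if $F^{-1}(P')=P$. In that case $F$ preserves $\Sigma$ and $d$, so it induces a faithful exact functor $\mathcal A_P\to\mathcal A_{P'}$.

Apply Proposition 3.1 to $\mathcal A_P$, with $\mathcal A_0$ the full subcategory on the objects of $\mathcal K$. We obtain a functor $\psi$ with $\Sigma(\psi X)=\Sigma(X)$.

**Lemma 5.1.** *Let $g:X\to Y$ be a morphism of $\mathcal K$. Then $\psi(g)\ne0$ if and only if $c(g)=\mathbf 1$. If $\psi(g)$ is an epimorphism, then so is $g$ in $\mathcal A_P$.*

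*Proof.* If $c(g)\neq\mathbf 1$, then $g$ is tensor-nilpotent, so $\psi(g)=0$. If $c(g)=\mathbf 1$, the triangle on $X\otimes Y^*\to\mathbf 1$ gives a short exact sequence in $\mathcal A_P$, which $\psi$ preserves. So $\psi(g)\neq0$.

Now let $\psi(g)$ be an epimorphism, and let $\pi:Y\to M$ be the cokernel of $g$. Take $n$ minimal such that some nonzero $x\in\mathbb F_pS_{n+1}$ kills $\psi(Y)^{\otimes(n+1)}$. Multiplying by a permutation, we may assume that the part $x_0$ of $x$ fixing the first letter is nonzero. Since $\pi g=0$,
$$(\pi\otimes1)\circ x\circ(1\otimes g^{\otimes n})=\pi\otimes x_0g^{\otimes n}.$$
By minimality $\psi(x_0g^{\otimes n})\neq0$, so $c(x_0g^{\otimes n})=\mathbf 1$. On the other hand, $I=c(x)$ is proper. The identity gives $M=IM$, so $M=0$. ∎

### Changing the prime and the field

Let $\mathcal T$ be the compactly generated category obtained by ind-completing the dg category $D^b(\mathcal E)$. We use two facts from [BKS].

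* For each $P$ there is a nonzero $E_P\in\mathcal T$ such that $f\otimes E_P=0$ for every morphism $f$ of $\mathcal K$ that vanishes in $\mathcal A_P$. It is the pure-injective object attached to the injective hull of $\mathbf 1$.
* Every $T\in\mathcal T$ defines a flat $\mathcal K$-module. If $T\ne0$, its annihilator is a proper Serre tensor ideal. So there is a prime in whose residue field every $f$ with $f\otimes T=0$ vanishes. We call such a prime *attached* to $T$.

Suppose $T\neq0$ lies in the thick tensor ideal generated by $F(E_P)$. Then any prime $P'$ attached to $T$ lies over $P$. Indeed, if $f$ vanishes in $\mathcal A_P$, then $F(f)^{\otimes n}\otimes T=0$ for some $n$. Apply this to $f=\mathrm{id}_X$ when $X\in P$, and to $f:\mathbf 1\to\operatorname{cone}(X^*\otimes X\to\mathbf 1)$ when $X\notin P$.

Call morphisms $\xi_1,\xi_2:W\to\mathbf 1$ in $\mathcal K$ a *proportional pair* if, in $\mathcal A_P$, the map $\xi_1$ is an epimorphism and $\eta=\xi_2\otimes\xi_1-\xi_1\otimes\xi_2$ is tensor-nilpotent. Call $P$ *rational* if, for every such pair, $\xi_2-a\xi_1$ is tensor-nilpotent in $\mathcal A_P$ for some $a$ in the base field.

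**Lemma 5.2.** *There is an algebraically closed extension $\mathbb L/k$ and a rational prime of $D^b(\mathcal E_{\mathbb L})$ lying over $P$.*

*Proof.* First consider one proportional pair. Put $E=E_P$. The map $\xi_1\otimes E$ has a section $\sigma$. Put $t=(\xi_2\otimes E)\sigma\in\operatorname{End}(E)$.

Let $\mathbb L=\overline{k(x)}$, and choose $X\in\mathcal K$ with $\operatorname{Hom}(X,E)\ne0$. If $t$ has an eigenvalue on this space, call it $a$. Otherwise the space is torsion-free over $k[t]$, and we put $a=x$. In both cases $t-a$ is not invertible on $E_{\mathbb L}$. So there is a triangle
$$E_{\mathbb L}\xrightarrow{t-a}E_{\mathbb L}\xrightarrow{i}T\xrightarrow{j}E_{\mathbb L}[1]$$
with $T\ne0$.

For $\xi=\xi_2-a\xi_1$ we have
$$\xi\otimes E_{\mathbb L}=\vartheta+\xi_1\otimes(t-a),\qquad\vartheta=(\eta\otimes E_{\mathbb L})(W\otimes\sigma).$$
The $n$-fold composite of $\vartheta$ factors through $\eta^{\otimes n}\otimes E_{\mathbb L}$, so it vanishes for large $n$.

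Using the naturality of $\xi\otimes-$, we may replace the factors $\xi$ by $\vartheta$ one at a time after composing with $i$ or with $j$. Hence $\xi^{\otimes n}\otimes T$ is killed both by precomposition with $W^{\otimes n}\otimes i$ and by postcomposition with $j$. It follows that $\xi^{\otimes2n}\otimes T=0$. A prime attached to $T$ lies over $P$ and makes $\xi$ tensor-nilpotent.

Now treat all pairs by transfinite iteration, taking unions of fields and of primes at limit stages. Repeat the whole process countably many times. Every pair over the final field is defined at an earlier stage, so the final prime is rational. ∎

## 6. An integer-valued length

Let $\mathcal G=\bigcup_m\operatorname{Rep}\mathbb G_{a(m)}$, where the inclusions are given by Frobenius. The group algebra of $\mathbb G_{a(m)}$ is $k[u_0,\dots,u_{m-1}]/(u_i^p)$.

Let $\mathcal Q\subset D^b(\mathcal G)$ consist of the complexes that are perfect over $k[u_{m-1}]/(u_{m-1}^p)$. This condition is compatible with the inclusions. By the tensor product property for $\pi$-points [FP], $\mathcal Q$ is a prime.

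Let $\mathcal C$ be finite and let $P$ be a prime of $D^b(\mathcal C)$. By the Künneth formula, $E_P\boxtimes E_{\mathcal Q}\neq0$. An attached prime of $D^b(\mathcal C\boxtimes\mathcal G)$ lies over both $P$ and $\mathcal Q$. By Lemma 5.2 we obtain an algebraically closed field $\mathbb L$ and a **rational** prime $P'$ of $D^b((\mathcal C\boxtimes\mathcal G)_{\mathbb L})$ lying over both. In §§6–7 we work in $\mathcal A=\mathcal A_{P'}$.

For an $SL_2$-module $U$ over $k$, let $U_m\in\mathcal G$ be its restriction to the $m$-th Frobenius kernel of a root subgroup. We divide its weights by $p^m$. This is compatible with $(U^{(1)})_{m+1}=U_m$. Write $\operatorname{hw}U_m$ for the largest scaled weight, and call $U_m$ *small* if $\operatorname{hw}U_m<1$. Let $V$ be the standard module and put $\nabla(a)=\operatorname{Sym}^aV$.

The thick tensor ideals of tilting modules are generated by Steinberg modules. We have $\nabla(p^m-1)_m\in\mathcal Q$ and $\nabla(p^{m-1}-1)_m\notin\mathcal Q$. So, for a tilting module $T$, the object $T_m$ has the same system as the image of $T$ in $\mathrm{Ver}_{p^m}$. The notation (4.2) is therefore unambiguous as far as systems are concerned.

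If $U_m$ is small, then $\nabla(p^{m-1}-1)\otimes U$ is tilting [BEO, Lemma 3.3]. Short exact sequences of tilting modules split. Hence:

$$\text{exact sequences of small $SL_2$-modules remain exact in }\mathcal A.\tag{6.1}$$

Their terms are flat, so they also remain exact after tensoring with any object of $\mathcal A$.

The root subgroup preserves a surjection $V\to\mathbf 1$. Its symmetric powers give triangles
$$\nabla(a-1)_m\to\nabla(a)_m\to\mathbf 1\to\nabla(a-1)_m[1].\tag{6.2}$$
The first map is multiplication by the invariant vector of $V$.

By [BEO, §4], the Grothendieck ring of $\mathrm{Ver}_{p^\infty}$ is the ring of symmetric sums $\sum c_tx^t$, with $t\in\mathbb Z[1/p]$, modulo the character of $L(p-1)_1$. The simple objects (4.2) correspond to their scaled characters, and FPdim is given by $x^t\mapsto e^{i\pi t}$.

Define
$$\theta=\sum_{n\in\mathbb Z}(-1)^n\,1_{[n-1/p,\;n+1/p]},$$
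where each indicator function takes the value $1/2$ at its endpoints.

**Lemma 6.1.** *If $U\in\mathrm{Ver}_{p^\infty}$ has class $\sum c_tx^t$, then $\mu(U)=\sum c_t\theta(t)$. This is an integer, and for $p=2$ it is congruent to $\dim U$ modulo $2$.*

*Proof.* Put $r=p^{m-1}$ and $N=(p-1)r$. The module $\nabla(N-1)$ is tilting. Let $\alpha$ be the $p$-core in which each of $1,\dots,r$ occurs $p-1$ times. It has $N$ rows.

The summand $e_{D^\alpha}\nabla(N-1)^{\otimes|\alpha|}$ has character given by the Schur function $s_\alpha$. So its image in $\mathrm{Ver}_{p^m}$ has Frobenius–Perron dimension
$$\prod_{b\in\alpha}\frac{\sin\big(\pi(N+\operatorname{content}b)/p^m\big)}{\sin\big(\pi\operatorname{hook}(b)/p^m\big)}.$$
The hook lengths are prime to $p$, and $1\le N+\operatorname{content}b\le p^m-1$. The product is therefore nonzero.

Every $SL_2$-module satisfies $h(U_m)\le\dim_kU$, so $h(\nabla(N-1)_m)=N$. By (6.2), $h(\nabla(a)_m)\le h(\nabla(a-1)_m)+1$. Thus $h(\nabla(a)_m)=a+1$ for all $a<N$. By (6.1) and additivity, $h(L)=\dim_kL$ for every module $L$ in (4.2).

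Write such a module as $J_c\otimes L'$, with $J_c=L(c-1)_1$, $1\le c<p$ and $\operatorname{hw}L'<1/p$. Since $J_c[1]\cong J_{p-c}$ modulo $\mathcal Q$, we obtain $\mu(J_c\otimes L')=\dim_kL'$. This proves integrality and the congruence.

Finally, consider the sum
$$\sum_{j=0}^{c-1}\theta\big(t+(c-1-2j)/p\big).\tag{6.3}$$
It vanishes identically for $c=p$, so the stated formula is well defined on the Grothendieck ring. For $1\le c<p$ it equals $1$ when $|t|<\min(c,p-c)/p$, so the formula is correct on simple objects. ∎

Let $\nu$ be the length (5.2) on $\mathcal A$ for $r=\mu$, divided by $2$ if $p=2$. By Theorem C applied to $\psi(X)$, every object $X$ of the derived category has the system and the dimension of some $U_X\in\mathrm{Ver}_{p^\infty}$. Dimension is additive on triangles. Hence Lemma 6.1 shows that **$\nu$ is integer-valued**.

For $M=\operatorname{im}(f:X\to Y)$, write
$$\chi=[U_X]+[U_Y]-[U_{\operatorname{cone}f}]=\sum c_tx^t.$$
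For small $U$, the number $\nu(U\otimes M)$ is the sum, over the weights $y$ of $U$ with multiplicity, of
$$g_M(y)=\sum_tc_t\,\theta(y+t)\qquad(\text{halved if }p=2).$$
This is an even step function. Its jumps lie in $\mathbb Z[1/p]$, and it takes the midpoint value at each jump.

If $M\ne0$, then
$$\nu(L\otimes M)\neq0\quad\text{for some }L\text{ as in (4.2)}.\tag{6.4}$$
Indeed, let $R$ be the regular element of the Grothendieck ring of a sufficiently large $\mathrm{Ver}_{p^n}$. Then $\mu(R\chi)=\operatorname{FPdim}(\chi)\mu(R)=2d(M)\mu(R)>0$.

For $M\neq0$ we may therefore define
$$w(M)=\frac1p-\min\{y\ge0:g_M(y)\ne0\}\ \in\ \mathbb Z[1/p].$$
Put $w(0)=-\infty$. For small $U\ne0$, the number $\nu(U\otimes M)$ is zero if $\operatorname{hw}U+w(M)<1/p$, and nonzero if $\operatorname{hw}U+w(M)=1/p$. This characterises $w$ and gives two properties.

**(W1)** The function $w$ does not increase on passing to subquotients. It is invariant under shift and duality.

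**(W2)** For small $U\ne0$, we have $w(U\otimes M)=\operatorname{hw}U+w(M)$ whenever the right side is at most $1/p$.

For $m\ge2$, let $\mathfrak m_m$ be the image of $V_m\to\mathbf 1$, and put $R_m=\mathbf 1/\mathfrak m_m$. By (6.1), $\mathfrak m_m^a$ is the image of $\nabla(a)_m\to\mathbf 1$ for $a<p^m$. In particular $\mathfrak m_m\subset\mathfrak m_{m+1}^p$.

**(W3)** For $1\le a\le p^{m-1}$ we have $w(\mathbf 1/\mathfrak m_m^a)=a/p^m$. If $U$ has highest weight $1/p-a/p^m$ with multiplicity one, then $\nu(U\otimes\mathbf 1/\mathfrak m_m^a)=1$.

To see this, use (6.2). Before halving, the value of $\nu(U\otimes\mathbf 1/\mathfrak m_m^a)$ is
$$\mu(U)+\mu(U\otimes\nabla(a-1)_m)-\mu(U\otimes\nabla(a)_m).$$
This is zero while all weights lie in $(-1/p,1/p)$. It equals $2-2\theta(1/p)$ when the weights $\pm1/p$ first appear.

**(W4)** Every nonzero quotient $M$ of $R_m$ has $w(M)>0$.

Suppose not, and let $\operatorname{hw}L'<1/p$. Then $\nu(J_c\otimes L'\otimes M)=0$ for $c=1$, and hence for $c=p-1$ by shifting. For $2\le c\le p-2$, the evaluation of (6.3) shows that even $\nu(J_c\otimes L'\otimes R_m)=0$. This contradicts (6.4).

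## 7. A simple object with only scalar endomorphisms

For $m\geq2$ put
$$s=p^{-2},\qquad q_m=p^{m-2},\qquad\mathfrak d_m=\mathfrak m_m^{q_m},\qquad \rho(M)=\nu(\nabla(p-1)_2\otimes M).$$
Then $\mathfrak d_2\subset\mathfrak d_3\subset\cdots$. We have $\rho(M)=0$ if $w(M)<s$, and $\rho(M)>0$ if $w(M)=s$. By (W3),
$$\rho(\mathbf 1/\mathfrak d_m)=1,\qquad\rho(\mathbf 1/\mathfrak m_m^{q_m-1})=0.\tag{7.1}$$

Since $\rho$ is integer-valued, all objects of $\mathcal A/\ker\rho$ have finite length. By (7.1), $L_0=\mathbf 1/\mathfrak d_2$ is a simple object of that quotient.

**Proposition 7.1.** *In $\mathcal A/\ker\rho$ we have $\operatorname{End}(L_0)=\mathbb L$.*

We first record three lemmas. The first map in (6.2) vanishes modulo $\mathfrak m_m$. So, for $a<q_m$,
$$\mathfrak m_m^a/\mathfrak m_m^{a+1}\cong\nabla(a)_m\otimes R_m,$$
compatibly with multiplication.

Let $0\ne U\subset\nabla(b)$ be an $SL_2$-submodule, with $a+b<q_m$. Multiplication of polynomials gives an injection of small modules
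$$\nabla(a)\hookrightarrow U^*\otimes\nabla(a+b).\tag{7.2}$$
By (6.1) it remains injective after tensoring with $R_m$. Let $\mathfrak u$ be the image of $U_m\to\mathbf 1$. For any ideal $I$, we conclude that
$$I\subset\mathfrak m_m^a\ \text{ and }\ I\not\subset\mathfrak m_m^{a+1}\quad\Longrightarrow\quad \mathfrak uI\not\subset\mathfrak m_m^{a+b+1}.\tag{7.3}$$

Write $S_m=\nabla(q_m-1)_m$ for the Steinberg module, which is simple and self-dual.

**Lemma 7.2.** *The object $\psi(S_m)$ is simple. Every nonzero subobject or quotient of $\mathfrak m_m^{q_m-1}/\mathfrak d_m\cong S_m\otimes R_m$ has $w>s-p^{-m}$.*

*Proof.* The Frobenius–Perron dimensions of the simple objects of $\mathrm{Ver}_{p^n}$, taken up to tensoring with the odd line, are linearly independent over $\mathbb Q$ [BEO, §4]. So $d(S_m)$ is not the sum of the Frobenius–Perron dimensions of two nonzero objects. By Theorem C, $\psi(S_m)$ is simple.

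By Lemma 5.1, any $g:W\to S_m$ that is not an epimorphism in $\mathcal A$ has $c(g)\neq\mathbf 1$. A nonzero quotient of $S_m\otimes R_m$ therefore surjects onto $S_m\otimes\mathbf 1/J$ for some proper ideal $J\supset\mathfrak m_m$. Now apply (W1), (W2) and (W4).

The statement for subobjects follows by duality. Indeed, $R_m$ is the image of a map $\mathbf 1\to\mathbf 1[1]$, so it is self-dual up to shift. ∎

**Lemma 7.3.** *For every ideal $I$, either $I\subset\mathfrak d_m$ for some $m$, or $\rho(\mathbf 1/I)=0$.*

*Proof.* Suppose $I\not\subset\mathfrak d_m$ for all $m$. By (7.3), for each $m$ some nonzero subobject of $S_m\otimes R_m$ is a subquotient of $\bar I=(I+\mathfrak d_2)/\mathfrak d_2$. Lemma 7.2 gives $w(\bar I)>s-p^{-m}$ for all $m$. Hence $w(\bar I)=s$ and $\rho(\bar I)\geq1$.

By (7.1), $\rho(\mathbf 1/(I+\mathfrak d_2))=0$. So $w(\mathbf 1/(I+\mathfrak d_2))\le s-p^{-m}$ for large $m$. By Lemma 7.2 again, the image of $\mathfrak m_m^{q_m-1}$ in $\mathbf 1/(I+\mathfrak d_m)$ is zero. That is,
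$$\mathfrak m_m^{q_m-1}\subset I+\mathfrak m_m\cdot\mathfrak m_m^{q_m-1}.$$
Since $\mathfrak m_m$ is nilpotent, $\mathfrak m_m^{q_m-1}\subset I$. Apply (7.1). ∎

**Lemma 7.4.** *Let $I\supset\mathfrak d_2$ be a proper ideal and put $v=w(\mathbf 1/I)$. Then $0<v\le s$, and $I\subset\mathfrak m_m^{vp^m}$ for all large $m$. In particular, every proper ideal lies in some $\mathfrak m_m$.*

*Proof.* The bounds on $v$ follow from (W3) and (W4). Choose $n\ge2$ such that $b=(s-v)p^n$ is an integer. Put $\mathfrak b=\mathfrak m_n^b$ and $M=\mathbf 1/I$. By (6.2),
$$\mathfrak b/\mathfrak bI=\operatorname{coker}\big(\nabla(b-1)_n\otimes M\to\nabla(b)_n\otimes M\big),$$
where $\nabla(-1)=0$. By (W2), $\rho$ vanishes on the source and not on the target. Thus $\rho(\mathbf 1/\mathfrak bI)>0$, and Lemma 7.3 gives $\mathfrak bI\subset\mathfrak d_m$ for all large $m$.

Apply (7.3) to the submodule $U=\nabla(b)^{(m-n)}\subset\nabla(bp^{m-n})$, for which $\mathfrak u=\mathfrak b$. It gives
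$$I\subset\mathfrak m_m^{\,q_m-bp^{m-n}}=\mathfrak m_m^{vp^m}.$$
For the last assertion, add $\mathfrak d_2$ to the given ideal. The sum is nilpotent, hence still proper. ∎

*Proof of Proposition 7.1.* Represent the graph of an endomorphism of $L_0$ by a subobject $N$ with $\mathfrak d_2^{\oplus2}\subset N\subset\mathbf 1^{\oplus2}$. Then $\rho(\mathbf 1^{\oplus2}/N)=1$.

Let $I$ be the sum of the two projections of $N$. Put $v=w(\mathbf 1/I)$, or $v=0$ if $I=\mathbf 1$. Since $\rho(\mathbf 1/I)=0$, we have $v<s$. By Lemma 7.4, we can choose $m$ such that $a=vp^m<q_m$ is an integer and $I\subset\mathfrak m_m^a$.

Choose $g:W\to\nabla(a)_m^{\oplus2}$ whose composite to $\mathbf 1^{\oplus2}$ has image $N$. If $c(g)$ were proper, it would lie in some $\mathfrak m_n$ with $n\ge m$. Then $I\subset\mathfrak m_n^{vp^n+1}$, which contradicts (W3) and the definition of $v$. So $\psi(g)\ne0$.

Multiplying by $\nabla(q_m-1-a)_m$ gives a map
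$$g'=(g_1,g_2):W'\to S_m^{\oplus2}.$$
By (7.2), $\psi(g')\ne0$. The image $N_1$ of $g'$ in $\mathbf 1^{\oplus2}$ lies in $N$. By (7.1), $g'$ is not an epimorphism in $\mathcal A$. Lemmas 5.1 and 7.2 show that the image of $\psi(g')$ is a single copy of the simple object $\psi(S_m)$.

So $\psi(g_1)$ and $\psi(g_2)$ are proportional. After a possible swap, the adjoint maps $W'\otimes S_m^*\to\mathbf 1$ form a proportional pair. Since $P'$ is rational, a change of coordinates in $GL_2(\mathbb L)$ makes $c(g_2)$ proper. Then $g_1$ is an epimorphism by Lemma 5.1, and $c(g_2)\subset\mathfrak m_n$ for some $n\ge m$.

Put $N_2=\mathfrak m_n^{p^{n-m}-1}N_1\subset N$. Its second projection lies in
$$\mathfrak m_n^{p^{n-m}}\,\mathfrak m_m^{q_m-1}\subset\mathfrak d_n.$$
Its first projection is $\mathfrak m_n^{q_n-1}$, because multiplication
$$\nabla(p^{n-m}-1)\otimes\nabla(q_m-1)^{(n-m)}\to\nabla(q_n-1)$$
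is an isomorphism.

By (7.1), the image of $N_2$ in $L_0^{\oplus2}$ is $L_0\oplus0$. The graph is simple, so it equals $L_0\oplus0$ in the new coordinates. The endomorphism is therefore a scalar. ∎

## 8. Proofs of Theorems A and B

Let $\mathcal C$ be finite. We identify primes of $\underline{\mathcal C}$ with the primes of $D^b(\mathcal C)$ that contain the projectives. The residue fields agree under this identification [Ba, §3].

**Proposition 8.1.** *Let $P\in\operatorname{Spc}\underline{\mathcal C}$. Suppose there is a nonzero exact $k$-linear functor $H$ from $\mathcal A_P^{\mathrm{op}}$ to finite-dimensional vector spaces. Then $P$ is closed and realised, and $\mathcal A_P$ has finite length. Moreover, there is $E\in\underline{\mathcal C}\setminus P$ such that*
$$f=0\text{ in }\mathcal A_P\iff f\otimes E=0\text{ in }\underline{\mathcal C}.\tag{8.1}$$

*Proof.* The linear dual of $H$ extends to a coproduct-preserving homological functor on the stable category of $\operatorname{Ind}\mathcal C$. Brown representability gives $E\in\operatorname{Ind}\mathcal C$ with $H(X)=\underline{\operatorname{Hom}}(X,E)$ for $X\in\mathcal C$. Remove the projective summands of $E$. Then $E$ has finite socle, so $E\in\mathcal C$. Let $\mathcal I$ be the additive tensor ideal of $\underline{\mathcal C}$ generated by $E$. Like every such ideal, it is closed under duals.

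The objects $M$ with $H(X\otimes M)=0$ for all $X\in\underline{\mathcal C}$ form a proper Serre tensor ideal of $\mathcal A_P$, so they are zero. Applied to $M=\operatorname{im}f$, this gives (8.1). Equivalently, a functor in $\operatorname{mod}\underline{\mathcal C}$ vanishes in $\mathcal A_P$ exactly when it vanishes on $\mathcal I$. In particular, no nonzero object of $\mathcal I$ lies in $P$.

If $X\in P$, then $X\otimes E=0$. If $X\notin P$, then $X^*\otimes X\to\mathbf 1$ is an epimorphism in $\mathcal A_P$, so by (8.1) $E$ is a summand of $X^*\otimes X\otimes E$. Hence $P$ is the only prime not containing $E$. Every nonzero object of $\mathcal I$ thus has support $\{P\}$, and $P$ is closed.

It remains to count the indecomposables $Y\in\mathcal I$. The simple functor $S_Y$ at $Y$ is finitely presented, by the existence of Auslander–Reiten triangles. It remains simple in $\mathcal A_P$, so every proper ideal kills it.

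The kernel of the nonzero map $\mathbf 1\to Y^*\otimes S_Y$ is therefore the largest proper ideal $\mathfrak m$, which does not depend on $Y$. Hence
$$d(Y)\,d(S_Y)\ge d(\mathbf 1/\mathfrak m)>0.$$

Let $S$ be the sum of the simple objects of $\mathcal C$, and put $t_Y=\dim\underline{\operatorname{Hom}}(Y,S)$. This is the length of the top of $Y$. As $\mathcal C$ is finite, (5.1) gives $d(Y)\le Ct_Y$ for a constant $C$ independent of $Y$.

For any finite set of $Y$'s, the functor represented by $S$ has a finite filtration in which each $S_Y$ occurs $t_Y$ times. Thus
$$d(S)\ \ge\ \sum_Yt_Y\,d(S_Y)\ \ge\ \sum_Y\frac{d(\mathbf 1/\mathfrak m)}C .$$
So $\mathcal I$ has finitely many indecomposables, and it realises $P$. Finally, $M\mapsto\sum_Y\dim M(Y)$ is a faithful integer-valued length on $\mathcal A_P$, so $\mathcal A_P$ has finite length. ∎

Suppose a linear abelian category of finite length has a simple object $L$ with only scalar endomorphisms. Let $I(L)$ be its injective hull in the ind-completion. Then $\operatorname{Hom}(-,I(L))$ is exact, and its value on $M$ has dimension $[M:L]$. We use this observation twice.

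*Proof of B(1) and B(3).* Uniqueness of the residue field was proved in §5. Given $P$, take $\mathbb L$ and $P'$ as in §6, and let $P_{\mathbb L}$ be the prime of $\underline{\mathcal C_{\mathbb L}}$ under $P'$.

Proposition 7.1 gives an exact functor on $\mathcal A_{P'}$ with finite-dimensional values, nonzero on $\mathbf 1$. Restrict it to $\mathcal A_{P_{\mathbb L}}$. By Proposition 8.1, $P_{\mathbb L}$ is realised and $\mathcal A_{P_{\mathbb L}}$ has finite length.

The functor $\mathcal A_P\to\mathcal A_{P_{\mathbb L}}$ is faithful and exact, so $\mathcal A_P$ has finite length. Applying (F2) and (F1) over $\mathbb L$ gives B(3). ∎

**Proposition 8.2.** *Suppose that $P$ is closed, or that $P$ is the kernel on objects of a non-exact semi-exact LSM functor $\varphi$ to a tensor category over $k$. Then $P$ is rational.*

*Proof.* Suppose a proportional pair $\xi_1,\xi_2:W\to\mathbf 1$ violates rationality. Then every nonzero $k$-linear combination of $\xi_1$ and $\xi_2$ is an epimorphism in $\mathcal A_P$. By Lemma 5.2, there are an extension $\mathbb L$, a prime $P_1$ over $P$, a scalar $a\in\mathbb L$ and an integer $n$ with $(\xi_2-a\xi_1)^{\otimes n}=0$ in $\mathcal A_{P_1}$.

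In $D^b(\mathcal C)\otimes\operatorname{Perf}(\mathbb P^1)$, let $\mathcal F$ be the fibre of
$$(x\xi_1+y\xi_2)^{\otimes n}:W^{\otimes n}\boxtimes\mathcal O(-n)\to\mathbf 1\boxtimes\mathcal O.$$
Put $h_0=h(W^{\otimes n})$. By (2.1) and Lemma 2.1, the restriction of $\mathcal F$ to any $k$-point has $h=h_0-1$ at $P$. Its restriction to $z=[-a:1]$ has $h\geq h_0$ at $P_1$.

So a suitable summand $\mathcal Z=e_D\mathcal F^{\otimes j}$ lies in $P$ at every $k$-point, but does not lie in $P_1$ at $z$. By Beilinson's decomposition of $\operatorname{Perf}(\mathbb P^1)$,
$$\mathcal Z\cong\operatorname{cone}\big(xu+yv:Y_1\boxtimes\mathcal O(-1)\to Y_0\boxtimes\mathcal O\big)$$
for some morphisms $u,v$ of $D^b(\mathcal C)$. Every nonzero $k$-linear combination of $u$ and $v$ has cone in $P$. Also $Y_1\notin P$. Otherwise $Y_0\in P$ as well, and $\mathcal Z$ would lie in $P_1$ at $z$.

Suppose $P$ is the kernel of $\varphi$. By (F2), $\varphi(u)^{-1}\varphi(v)$ is an endomorphism of the nonzero object $\varphi(Y_1)$ with no eigenvalue in $k$. This is impossible.

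Suppose $P$ is closed, that is, a minimal prime of $\underline{\mathcal C}$. Then some $Z\notin P$ satisfies $Z\otimes\operatorname{cone}u=0$ in $\underline{\mathcal C}$. The endomorphism $t=(u\otimes Z)^{-1}(v\otimes Z)$ lies in a finite-dimensional algebra, so $\prod_i(t-a_i)=0$ for some $a_i\in k$. Each factor is invertible in $\mathcal A_P$. This contradicts $Y_1\otimes Z\notin P$. ∎

**Proposition 8.3.** *Every rational prime of $\underline{\mathcal C}$ satisfies the hypothesis of Proposition 8.1.*

*Proof.* By B(1), $\mathcal A_P$ has finite length, so $\mathbf 1$ has a simple quotient $\pi:\mathbf 1\to\kappa$. It suffices to show that $\operatorname{End}(\kappa)=k$.

Given $t\in\operatorname{End}(\kappa)$, write the preimage of its graph as the image of a morphism $(\xi_1,\xi_2):W\to\mathbf 1^{\oplus2}$. Then $\xi_1$ is an epimorphism and $\pi\xi_2=t\pi\xi_1$. Both $\pi(\xi_2\otimes\xi_1)$ and $\pi(\xi_1\otimes\xi_2)$ equal $t\pi(\xi_1\otimes\xi_1)$, so the pair is proportional. Rationality gives $\pi(\xi_2-a\xi_1)=0$ for some $a\in k$. Thus $t=a$. ∎

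*Proof of B(2).* A realised prime is the support of an object, so it is closed. The converse follows from Propositions 8.2, 8.3 and 8.1. ∎

*Proof of Theorem A.* The remaining argument follows [Sh, §4]. Let $\varphi:\mathcal C\to\mathcal D$ be a non-exact semi-exact LSM functor, and let $P$ be its prime. By Propositions 8.1–8.3, $P$ is closed and realised, and there is $E\notin P$ satisfying (8.1).

Let $\xi:W\to\mathbf 1$ be a morphism of $\underline{\mathcal C}$. There are two cases.

* If $\xi$ is an epimorphism in $\mathcal A_P$, then $\xi\otimes E$ is a split epimorphism. So $\xi\notin P^{\max}$.
* Otherwise $\xi^{\otimes n}\otimes E=0$ for some $n$. Since $\varphi(E)\ne0$, this gives $\varphi(\xi)=0$.

By rigidity, $P^{\max}\subset\ker\varphi$. By maximality, $\ker\varphi=P^{\max}$. The universal property of the abelian envelope in (F2) now gives
$$\varphi\cong F\circ\varphi_P$$
for an exact LSM functor $F:\mathcal D_P\to\mathcal D$, where $\mathcal D_P$ is finite.

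If $\varphi$ is surjective, then so is $F$, and $\mathcal D$ is finite by [EGNO, Proposition 1.8.19]. The same reference covers exact $\varphi$. This proves A(2).

If $\mathcal D=\mathrm{Ver}_{p^\infty}$, then $F$ is unique up to isomorphism by (F1), so $P$ determines $\varphi$. Conversely, every closed point $P$ is realised by B(2). Composing $\varphi_P$ with the functor from (F1) gives a non-exact semi-exact LSM functor with prime $P$. This proves A(1). ∎

## References

* [Ad] M. Adelman, *Abelian categories over additive ones*, J. Pure Appl. Algebra 3 (1973).
* [Ba] P. Balmer, *Nilpotence theorems via homological residue fields*, Tunis. J. Math. 2 (2020).
* [BKS] P. Balmer, H. Krause, G. Stevenson, *Tensor-triangular fields: ruminations*, Selecta Math. 25 (2019).
* [BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023).
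* [CL] J. Chuang, A. Lazarev, *Rank functions on triangulated categories*, arXiv:2101.01248.
* [CGMZ] T. Conde, M. Gorsky, F. Marks, A. Zvonareva, *A functorial approach to rank functions on triangulated categories*, arXiv:2209.00898.
* [Co] K. Coulembier, *Inductive systems of the symmetric group, polynomial functors and tensor categories*, preprint (2024).
* [CEO1] K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. 197 (2023).
* [CEO2] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.
* [CF1] K. Coulembier, J. Flake, *Towards higher Frobenius functors for symmetric tensor categories*, arXiv:2405.19506.
* [CF2] K. Coulembier, J. Flake, *The Benson–Etingof–Ostrik conjecture for finite tensor categories*, arXiv:2610.04096.
* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
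* [EHO] P. Etingof, N. Harman, V. Ostrik, *$p$-adic dimensions in symmetric tensor categories in characteristic $p$*, Quantum Topol. 9 (2018).
* [FP] E. Friedlander, J. Pevtsova, *$\Pi$-supports for modules for finite group schemes*, Duke Math. J. 139 (2007).
* [Hy] L. Hyslop, *A nilpotence theorem for rational rigid 2-rings of moderate growth*, arXiv:2605.24637.
* [OA] OpenAI, *Fiber functors for finite symmetric tensor categories in positive characteristic*, preprint (2026).
* [Sh] A. Sherman, *Semi-exact functors and the conjecture of Coulembier and Flake*, arXiv:2611.24471.
* [St] V. Strassen, *The asymptotic spectrum of tensors*, J. Reine Angew. Math. 384 (1988).
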